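# Construction of parabolic minimal graphs from a lacunary series

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Collin and Rosenberg that $\mathbb H\times\mathbb R$ contains entire minimal graphs conformally equivalent to $\mathbb C$, and hence that there are harmonic diffeomorphisms from $\mathbb C$ onto $\mathbb H$. The height function is prescribed on $\mathbb C$ by an explicit power series. A comparison with the Poincaré metric of a disk shows that the resulting surface is a graph over all of $\mathbb H$.

## 1. Introduction

By a theorem of E. Heinz from 1952, a disk cannot be mapped onto the euclidean plane by a harmonic diffeomorphism [He]. R. Schoen conjectured that $\mathbb C$ cannot be mapped in this way onto the hyperbolic plane $\mathbb H$ [S]. P. Collin and H. Rosenberg disproved the conjecture by finding entire minimal graphs in $\mathbb H\times\mathbb R$ with the conformal type of $\mathbb C$ [C-R].

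Their proof uses a Jenkins–Serrin theorem for ideal polygons, an infinite sequence of enlargements of such a polygon, and a control of conformal moduli at each step. The later constructions known to us, [G-R], [M-R-R] and [F-R], also rest on Jenkins–Serrin theory.

Another approach starts from the Hopf differential. T. Wan and T. Au showed that every non-constant entire function defines the Hopf differential of a harmonic diffeomorphism from $\mathbb C$ onto some domain of $\mathbb H$ ([W], [W-A]; see also [L]). The difficulty is to make this domain the whole plane. For a polynomial it is an ideal polygon [H-T-T-W], and surjectivity also fails for a large class of functions of finite order [A-T-W].

In this paper we obtain surjectivity from the series

$$f(z)=\sum_{n=1}^\infty\Big(\frac z{2^n}\Big)^{k_n},\qquad k_1=2,\quad k_{n+1}=k_n^{\,k_n}. \tag{1}$$

This gives a new proof of the Collin–Rosenberg theorem (Theorem 2). The height function is $2\,\mathrm{Im}\int f\,dz$, and the harmonic diffeomorphism has Hopf differential $f^2dz^2$. We use no Scherk graphs, flux or curvature estimates, or conformal moduli. The only results assumed are textbook facts about elliptic equations and surfaces.

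The idea is as follows. We solve $\Delta w=e^{2w}-|f|^4e^{-2w}$ on $\mathbb C$ with $e^w>|f|$. This yields a metric $g$ of curvature $-1$ on $\mathbb C$, whose length element is at least $(e^w-|f|)\,|dz|$ (§3). Over $(\mathbb C,g)$ lies a minimal graph with conformal coordinate $z$, so everything reduces to the completeness of $g$.

Suppose $|f|$ is enormous on a circle, compared with its size on a slightly smaller disk. Then $e^w$ is enormous on the circle, and by the maximum principle it exceeds, inside the circle, the Poincaré density of a slightly larger disk. Near the edge of the smaller disk this density is much greater than $|f|$, so paths leaving that disk are long for $g$ (§4). The series (1) makes such a jump just outside each circle $|z|=2^n$ (§5).

The material of §3 is known, and we prove it to keep the paper self-contained. The equation is the Bochner formula of [S-Y], and its solvability is due to [W-A]. The passage between harmonic maps and minimal surfaces in $\mathbb H\times\mathbb R$ is treated in [H-SE-T]. Comparison with the Poincaré metric goes back to L. Ahlfors [A], and it is classical that one term dominates a lacunary series on suitable circles. To our knowledge, the new points are the completeness criterion (Proposition 1) and its application to (1).

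## 2. Properties of solutions

We write $D_r=\{|z|<r\}$, and $\Delta$ denotes the euclidean Laplacian. Let $f\not\equiv0$ be an entire function, with zero set $Z$. Consider the equation

$$\Delta w=F(z,w),\qquad F(z,s)=e^{2s}-|f(z)|^4e^{-2s}. \tag{2}$$

The function $F$ is smooth, and strictly increasing in $s$. A smooth function $v$ is a *subsolution* if $\Delta v\ge F(z,v)$, and a *supersolution* if $\Delta v\le F(z,v)$.

We recall three standard facts. The first is the method of sub- and supersolutions [Sa]. The second follows from the interior estimates for Poisson's equation [G-T, Chapters 3 and 4]. The third is [G-T, Theorem 3.5].

**Existence Theorem.** *Let $v_-\le v_+$ be a subsolution and a supersolution on a closed disk. Let $\varphi$ be a smooth function on the boundary circle, with $v_-\le\varphi\le v_+$. Then (2) has a smooth solution in the disk, continuous up to the boundary and equal to $\varphi$ there.*

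**Compactness Theorem.** *A locally uniformly bounded sequence of solutions of (2) in a domain has a subsequence converging smoothly on compact sets to a solution.*

**Strong Maximum Principle.** *Suppose $\omega\ge0$ is smooth on a connected open set and satisfies $\Delta\omega=q\omega$, with $q\ge0$ continuous. Then $\omega\equiv0$, or $\omega>0$ everywhere.*

Our estimates come from the following lemma.

**Comparison Lemma.** *Let $v$ be a subsolution and $w$ a supersolution in a bounded open set $\Omega$. If $\limsup(v-w)\le0$ at each point of $\partial\Omega$, then $v\le w$ in $\Omega$.*

**Proof:** Otherwise $v-w$ attains a positive maximum in $\Omega$. At that point $0\ge\Delta(v-w)\ge F(z,v)-F(z,w)>0$, which is absurd. ∎

The Poincaré density of $D_R$ is

$$\rho_R(z)=\frac{2R}{R^2-|z|^2}=\frac1{R-|z|}+\frac1{R+|z|},$$

and it satisfies $\Delta\log\rho_R=\rho_R^2$. We will use three barriers.

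*i)* $\log|f|$ is a solution in $\mathbb C\setminus Z$, since both sides of (2) vanish.

*ii)* $\log\rho_R$ is a subsolution in $D_R$, since $F(z,s)\le e^{2s}$.

*iii)* $\log(C_R\,\rho_R)$ is a supersolution in $D_R$ for some constant $C_R$. Indeed, as $\rho_R\ge 2/R$, we can choose $C_R\ge2$ with $|f|^2\le C_R\,\rho_R^2$ in $D_R$. Then $F(z,\log(C_R\,\rho_R))\ge(C_R^2-1)\rho_R^2\ge\rho_R^2$.

## 3. Metrics of curvature $-1$ on the plane

From now on we also assume that $f$ has at least one zero.

**Theorem 1** (Wan–Au)**.** *Equation (2) has a smooth solution $w$ on $\mathbb C$ with $e^w>|f|$ everywhere.*

**Proof:** Choose radii $s_n$ increasing to infinity such that $f$ has no zero on $\partial D_{s_n}$. On $\overline D_{s_n}$, all large constants are supersolutions, and the subsolutions $\log\rho_R$ tend uniformly to $-\infty$ as $R\to\infty$. So the Existence Theorem gives a solution $w_n$ in $D_{s_n}$ with boundary values $\log|f|$.

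Since $\log|f|\to-\infty$ at $Z$, the Comparison Lemma in $D_{s_n}\setminus Z$ gives $w_n\ge\log|f|$ for every $n$. In particular $w_{n+1}\ge w_n$ on $\partial D_{s_n}$, and hence in $D_{s_n}$.

If $s_n>R$, then $w_n$ is bounded on $D_R$, while $\rho_R\to\infty$ at $\partial D_R$. Therefore $w_n\le\log(C_R\,\rho_R)$ in $D_R$. The sequence $w_n$ is thus increasing and locally uniformly bounded. By the Compactness Theorem, its limit is a solution $w\ge\log|f|$ on $\mathbb C$.

On the connected set $\mathbb C\setminus Z$, the function $\omega=w-\log|f|\ge0$ satisfies

$$\Delta\omega=4|f|^2\sinh\omega\cosh\omega. \tag{3}$$

The right side has the form $q\omega$, with $q\ge0$ continuous. Since $\omega\to+\infty$ at a zero of $f$, the Strong Maximum Principle gives $\omega>0$. On $Z$ the inequality $e^w>|f|$ is trivial. ∎

Fix such a solution $w$. Define real harmonic functions $\xi,t$ and a smooth quadratic form $g$ on $\mathbb C$ by

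$$\xi+it=2\int_0^zf(\zeta)\,d\zeta,\qquad g=\big|\,e^w\,dz+e^{-w}\bar f^{\,2}\,d\bar z\,\big|^2 .$$

Since $e^{-w}|f|^2\le|f|$, the triangle inequality shows that the length element of $g$ satisfies

$$ds_g\ \ge\ (e^w-|f|)\,|dz|. \tag{4}$$

In particular $g$ is a Riemannian metric.

**Lemma 1.** *The metric $g$ has curvature $-1$, and*

$$g+dt^2=\big(e^w+|f|^2e^{-w}\big)^2\,|dz|^2. \tag{5}$$

**Proof:** By continuity it is enough to work in $\mathbb C\setminus Z$. There $(\xi,t)$ are local coordinates, with $d\xi^2+dt^2=4|f|^2|dz|^2$. Multiplying the 1-form that defines $g$ by the unit complex number $f/|f|$, we obtain

$$e^{\omega}f\,dz+e^{-\omega}\bar f\,d\bar z=\cosh\omega\,d\xi+i\sinh\omega\,dt .$$

Thus $g=A^2d\xi^2+B^2dt^2$, with $A=\cosh\omega$ and $B=\sinh\omega$. It follows that $g+dt^2=\cosh^2\omega\,(d\xi^2+dt^2)$, which is (5).

In these coordinates (3) reads $\omega_{\xi\xi}+\omega_{tt}=AB$. The formula for the curvature of an orthogonal metric now gives

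$$K=-\frac1{AB}\left[\Big(\frac{B_\xi}{A}\Big)_{\xi}+\Big(\frac{A_t}{B}\Big)_{t}\right]=-\frac{\omega_{\xi\xi}+\omega_{tt}}{AB}=-1. \qquad ∎$$

## 4. Conformal type and completeness

We come to the main theorem. Its proof uses two propositions, which are established afterwards.

**Theorem 2** (Collin–Rosenberg)**.** *There are entire minimal graphs over $\mathbb H$ in $\mathbb H\times\mathbb R$ that are conformally equivalent to $\mathbb C$. Their vertical projections give harmonic diffeomorphisms from $\mathbb C$ onto $\mathbb H$.*

**Proof:** Let $f$ be the series (1), which vanishes at $0$, and let $w$, $t$, $g$ be as in §3. By Propositions 1 and 2, $g$ is complete. A complete simply connected surface of curvature $-1$ is isometric to $\mathbb H$, so there is an isometry $\Phi$ from $(\mathbb C,g)$ onto $\mathbb H$.

The map

$$X=(\Phi,t):\mathbb C\longrightarrow\mathbb H\times\mathbb R$$

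is a diffeomorphism onto the graph $\Sigma$ of the smooth function $t\circ\Phi^{-1}$, which is defined on all of $\mathbb H$. The metric induced by $X$ is $g+dt^2$. By (5), $X$ is conformal, so $\Sigma$ is conformally $\mathbb C$.

Let $N$ be a unit normal of $\Sigma$, $H$ its mean curvature, and $V$ the unit vertical field of $\mathbb H\times\mathbb R$. The field $V$ is parallel and is the gradient of the height, so $\Delta_\Sigma t=2H\langle N,V\rangle$. The left side vanishes because $t$ is harmonic in the conformal coordinate $z$. Also $\langle N,V\rangle\ne0$, because $\Sigma$ is the graph of a smooth function. Hence $H=0$.

Finally, a conformal minimal immersion is a harmonic map, and a harmonic map into a Riemannian product has harmonic components. So the diffeomorphism $\Phi:\mathbb C\to\mathbb H$ is harmonic. Its Hopf differential, the $(2,0)$ part of $g$, is $f^2dz^2$. ∎

**Proposition 1.** *Let $f$, $w$, $g$ be as in §3. Suppose there are positive numbers $r_n\to\infty$ and $\delta_n\to0$ such that*

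$$\delta_n\max_{|z|\le r_n}|f|\longrightarrow0\qquad\text{and}\qquad\delta_n\min_{|z|=r_n+\delta_n}|f|\longrightarrow\infty. \tag{6}$$

*Then $g$ is complete.*

**Proof:** Fix $L>1$. Take $n$ so large that $r=r_n$ and $\delta=\delta_n$ satisfy $r>2L\delta$ and

$$|f|\le\frac1{4L\delta}\ \text{ on }\overline D_r,\qquad |f|\ge\frac2\delta\ \text{ on }\partial D_{r+\delta}.$$

Put $R=r+2\delta$. On $\partial D_{r+\delta}$ we have $\rho_R\le2/\delta\le|f|<e^w$. Since $\log\rho_R$ is a subsolution, the Comparison Lemma gives

$$e^w\ge\rho_R\ge\frac1{R-|z|}\qquad\text{in }D_{r+\delta}.$$

Consider the annulus $\mathcal A=\{2\delta\le R-|z|\le2L\delta\}$. It surrounds the origin, and its outer boundary is $\partial D_r$. On $\mathcal A$ we have $|f|\le\frac1{4L\delta}\le\frac1{2(R-|z|)}$, so (4) yields

$$ds_g\ge\frac{|dz|}{2(R-|z|)}\qquad\text{on }\mathcal A.$$

A path from $0$ that leaves $D_r$ must cross $\mathcal A$. Its $g$-length is therefore at least

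$$\int_{2\delta}^{2L\delta}\frac{ds}{2s}=\frac12\log L .$$

So the open $g$-ball of center $0$ and radius $\frac12\log L$ lies in $D_r$. As $L$ is arbitrary, every $g$-bounded set is relatively compact in $\mathbb C$. Hence $g$ is complete. ∎

## 5. The lacunary series

**Proposition 2.** *The series (1) defines an entire function, which satisfies (6) with $r_n=2^n$ and $\delta_n=k_n^{-1/2}$.*

**Proof:** Since $k_{n+1}\ge k_n^2$, we have $k_n\ge2^{2^{n-1}}$. So $k_n$ grows faster than any geometric sequence.

Let $n\ge2$ and $|z|\le2^n+1$. For $j>n$ we have $|z|/2^j\le3/4$, so the moduli of the terms of index $j>n$ have sum at most $\sum_{k\ge1}(3/4)^k=3$. In particular $f$ is entire. Each term of index $j<n$ has modulus at most $2^{nk_{n-1}}$. Therefore

$$\Big|f(z)-\Big(\frac z{2^n}\Big)^{k_n}\Big|\le(n-1)\,2^{nk_{n-1}}+3\le4^{nk_{n-1}}=:E_n .$$

By the definition of $k_n$,

$$\delta_nE_n=\Big(\frac{4^n}{\sqrt{k_{n-1}}}\Big)^{k_{n-1}}\longrightarrow0 .$$

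It thus suffices to check (6) with the single term $(z/2^n)^{k_n}$ in place of $f$.

For $|z|\le2^n$ this term has modulus at most $1$, which gives the first condition. For $|z|=2^n+\delta_n$, the binomial formula gives

$$\delta_n\Big|\frac z{2^n}\Big|^{k_n}=\delta_n\Big(1+\frac{\delta_n}{2^n}\Big)^{k_n}\ge\binom{k_n}{2}\frac{\delta_n^3}{4^n}=\frac{k_n-1}{2\cdot4^n\sqrt{k_n}}\longrightarrow\infty,$$

which is the second. ∎

The proof of Theorem 2 is now complete.

**Remark:** The construction gives uncountably many non-congruent graphs. Let $P$ be a polynomial with $P(0)=0$. Then $\delta_n\max_{|z|\le2^n+1}|P|\to0$, so $f+P$ also satisfies (6) and can replace $f$ in the proof of Theorem 2.

Suppose the graphs obtained from $f_1$ and $f_2$ are congruent. The congruence preserves the height up to a sign and an additive constant, and it induces a conformal or anticonformal automorphism of $\mathbb C$. Hence $f_2(z)$ equals $\pm af_1(az+b)$ or $\pm\overline{af_1(a\bar z+b)}$, for some $a\in\mathbb C\setminus\{0\}$ and $b\in\mathbb C$. These functions depend smoothly on four real parameters. So each congruence class meets the six-dimensional real family $\{f+P: P(0)=0,\ \deg P\le3\}$ in a set of measure zero.
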